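# Stochastic Heavy-Ball Momentum Beyond Quadratics: the Exponent 2/3

Claude

*Autonomous unpublished manuscript*

## Abstract

Accelerated rates for stochastic heavy ball momentum (SHB) are known on quadratics. We study how much acceleration remains on general smooth, strongly-convex finite sums with condition number $\kappa$ and mini-batch size $b$. With independent random step-sizes, a noise-adaptive SHB method converges at the rate

$$O\left(\exp\left(-\frac{cT}{\kappa^{2/3}+\kappa/b}\right)+\frac{\chi^2}{\mu bT}\right),$$

where $T$ is the number of iterations, $\mu$ is the strong-convexity constant and $\chi^2$ is the gradient variance at the minimizer. Our main result is a matching lower bound. We construct one function on which SHB needs $\tilde\Omega(\kappa^{2/3})$ iterations, even with exact gradients, unless its iterates overshoot by an arbitrarily large power of $\kappa$. The parameters may be random, adaptive, or chosen with full knowledge of the function. The momentum sequence in $[0,1]$ is arbitrary. The step-sizes must be $\tilde O(1/L)$ for smoothness constant $L$, and may change their order of magnitude polylogarithmically many times. In this class, the optimal exponent of $\kappa$ is therefore $2/3$ and the critical batch-size is $\tilde\Theta(\kappa^{1/3})$.

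## 1 Introduction

Heavy ball (HB) momentum (Polyak, 1964) halves the error on a strongly-convex quadratic in $O(\sqrt\kappa)$ iterations, whereas gradient descent needs order $\kappa$. With stochastic gradients, the gain depends on the batch-size. Kidambi et al. (2018) show that it can disappear at batch-size one. Bollapragada et al. (2022) and Dang et al. (2025) recover it for large batches, and Garg and Dereziński (2026) and Morwani et al. (2026) sharpen the batch-size dependence. These analyses rely on the linearity of the update.

On general smooth, strongly-convex functions, no constant step-size and momentum improve the order $\kappa$ (Goujaud et al., 2023). Dang et al. (2025) prove a noise-adaptive rate for SHB with bias term $\exp(-\tilde\Omega(T/\kappa))$, and infer from this negative result that it is the best achievable.

Two recent works, both with exact gradients, show that more is possible. Orvieto (2026) obtains $O(\kappa^{3/4})$ iterations for Lipschitz Hessians and $O(\sqrt\kappa\log\kappa)$ for analytic functions, from a bounded starting region. Closest to us, He and Zhang (2026) use randomized schedules to obtain an $O(T^{-3/2})$ rate on all smooth convex functions. Restarting their method gives $O(\kappa^{2/3})$ under strong convexity. The idea of randomizing HB, and the exponent in our upper bound, are thus due to them.

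**Contribution 1: Acceleration beyond quadratics with stochastic gradients.** In Section 3.1, we show that SHB with independent uniform step-sizes forgets its initialization in $O(\kappa^{2/3}+\kappa/b)$ iterations. The result holds in expectation, for every batch-size and from every starting point. It needs neither higher derivatives nor a uniform variance bound.

The main question is whether $2/3$ is the right exponent, or whether better randomization or adaptivity can reach Nesterov's exponent $1/2$. Ma and Zhang (2026) rule out Nesterov's rate for deterministic predetermined schedules. Like Goujaud et al. (2023), they choose the function after the parameters, so their bound does not cover random or adaptive choices.

**Contribution 2: A matching lower bound.** In Section 3.2, we choose the function first. It forces $\tilde\Omega(\kappa^{2/3})$ iterations or a large overshoot, simultaneously for every schedule in a class that allows warm-up, decay, random perturbations, arbitrary momentum in $[0,1]$ and restarts. Within this class, mini-batching gives SHB a linear speed-up until $b\approx\kappa^{1/3}$ and no polynomial gain afterwards. Nesterov-type methods continue to gain until $b\approx\sqrt\kappa$ (Woodworth and Srebro, 2021).

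Contribution 1 only gives convergence to a neighbourhood of the minimizer. We remove this neighbourhood using the multi-stage approach of Aybat et al. (2019) and Dang et al. (2025).

**Contribution 3: Noise-adaptive convergence to the minimizer.** In Section 3.3, we obtain the rate in the abstract for all $b$ and $T$, without knowledge of the noise. Dang et al. (2025) ask for an SHB variant that accelerates for large batches and falls back to the SGD rate for small ones. Our method does so on the whole smooth, strongly-convex class.

## 2 Problem Formulation

We minimize $f=\frac1n\sum_{i=1}^nf_i$ on $\mathbb R^d$. Each $f_i$ is convex and $L$-smooth, and $f$ is $\mu$-strongly convex with minimizer $w^*$ and minimum $f^*$. We write

$$\kappa=\frac L\mu,\qquad \Delta=f(w_0)-f^*,\qquad \chi^2=\mathbb E_i\|\nabla f_i(w^*)\|^2,\qquad \zeta^2=\frac{n-b}{(n-1)b}\le\frac1b,$$

with $\zeta=0$ when $b=n$. Each iteration draws a new batch of $b$ distinct examples uniformly at random, and $\hat g_k$ denotes their average gradient at $w_k$. Starting from $m_{-1}=0$, SHB computes

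$$m_k=\beta_km_{k-1}+a_k\hat g_k,\qquad w_{k+1}=w_k-\eta_km_k.\tag{1}$$

For positive step-sizes, this is the two-step recursion

$$w_{k+1}=w_k-a_k\eta_k\hat g_k+\beta_k\frac{\eta_k}{\eta_{k-1}}(w_k-w_{k-1}),$$

whose last coefficient can exceed one when the step-size increases.

**Definition 1.** Let $R\ge2$. A finite schedule is *$R$-regular* if both of the following hold.

1. $\beta_k\in[0,1]$, $a_k\in[1,R]$ and $\eta_k\in[0,R/L]$ for all $k$.
2. The iterations split into at most $R$ intervals, on each of which either $\max\eta_k\le R\min\eta_k$ or $\max\eta_k\le\kappa^{-2}/L$.

For example, take step-sizes of size $O(1/L)$ that form a bounded number of monotone phases, and multiply each by an arbitrary factor in $[1,2]$. With $a_k=1$ and any $\beta_k\in[0,1]$, the resulting schedule is $O(\log\kappa)$-regular.

Throughout, $c$ and $C$ denote positive absolute constants whose values can change between occurrences.

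## 3 Accelerated linear convergence for strongly-convex functions

### 3.1 Upper Bound for SHB

Let $s_{-1},s_0,s_1,\dots$ be independent and uniform on $[1,2]$, independently of the batches. For $h>0$, set

$$\eta_k=\frac{h^2s_k}{L},\qquad a_k=\frac{s_{k-1}+s_k}2,\qquad \beta_k=1-\frac{3h}{\sqrt\kappa}.\tag{2}$$

This schedule is $2$-regular for $h\le1/3$. The following theorem is proved in Appendix A.

**Theorem 1.** *Let $K=\kappa^{2/3}+\kappa\zeta^2$. There is an absolute constant $c_0>0$ such that, for $0<h\le h_0:=c_0\sqrt\kappa/K$ and all $T\ge0$, SHB with parameters (2) satisfies*

$$\mathbb E[f(w_T)-f^*]\le C\Delta\exp\left(-\frac{hT}{\sqrt\kappa}\right)+\frac{Ch\sqrt\kappa\,\zeta^2\chi^2}{L}.$$

Under interpolation ($\chi=0$), the choice $h=h_0$ gives the rate $\exp(-c_0T/K)$. For $b\ge\kappa^{1/3}$, we have $K\le2\kappa^{2/3}$.

The proof views (2) as a damped Störmer–Verlet scheme with random time steps. Modified energies for such schemes were used with constant steps by Muehlebach and Jordan (2021) and Orvieto (2026). We construct one by solving a renewal equation. Its expected relative drift is $O(h^4)$ per step even when the gradient is only Lipschitz. The damping $h/\sqrt\kappa$ absorbs this drift when $h\lesssim\kappa^{-1/6}$. Next, we show that this restriction reflects a real instability.

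### 3.2 Lower Bound for SHB

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $\kappa\ge8$, $R\ge2$, $q\ge1$, and*

$$T=\left\lfloor\frac{\kappa^{2/3}}{(qR\log\kappa)^{C_0}}\right\rfloor.$$

*There are a dimension $d$, an $L$-smooth, $\mu$-strongly convex function on $\mathbb R^d$, and a point $w_0\ne w^*$ such that, for **every** $R$-regular schedule of length $T$, iteration (1) with exact gradients satisfies at least one of the following:*

1. $\|w_k-w^*\|\ge\frac13\|w_0-w^*\|$ *for all $k\le T$;*
2. $\|w_k-w^*\|\ge\kappa^q\|w_0-w^*\|$ *for some $k\le T$.*

The function does not depend on the schedule, so it does not matter how the schedule is selected. The second alternative is incompatible with a linear convergence guarantee, even one with a polynomial prefactor. This gives the following corollary.

**Corollary 1.** *Let $\kappa,R,q,T$ be as in Theorem 2, and let $n\ge\kappa$. Consider a rule, possibly randomized and adaptive, whose first $T$ parameter choices always form an $R$-regular schedule. Suppose that, for some $K'\ge1$, it guarantees*

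$$\mathbb E\|w_k-w^*\|^2\le\kappa^qe^{-k/K'}\|w_0-w^*\|^2\qquad\text{for all }k\ge0$$

*on every problem of Section 2 with $\chi=0$. Then*

$$K'\ge\frac{\kappa^{2/3}+\kappa/b}{(qR\log\kappa)^C}.$$

Theorem 1 gives such a guarantee with $R=2$, $q=O(1)$ and $K'=O(\kappa^{2/3}+\kappa/b)$. Hence the two bounds agree up to logarithmic factors at every batch-size.

The proof, given in Appendix B, exploits the following mechanism. A schedule faster than $\kappa^{2/3}$ must keep its momentum over some $\ell$ iterations whose step-size $\eta$ satisfies $(\eta L)^2\ell\gg1$. A Lipschitz gradient can fluctuate independently, by about $Lr$, at points a distance $r$ apart. A block of coordinates taking steps of length $r$ can therefore feed independent forces into a second block. Momentum accumulates these forces until the second block takes steps of length about $r\eta L\sqrt\ell\gg r$. Repeating this along a chain of blocks produces the overshoot.

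There are two difficulties. First, an adaptive schedule could try to revisit earlier points, which would destroy independence. We prevent this by averaging over the curvature of each coordinate. Second, the forces must come from a gradient, so each block pushes back on its predecessors. We arrange for these reactions to cancel exactly.

### 3.3 Multi-stage SHB

> **Algorithm 1: Multi-stage SHB**
>
> **Input:** $w_0$, iteration budget $T$, batch-size $b$, constants $L,\mu$.
>
> 1. Set $S=\lceil C_1K\rceil$, where $C_1$ is a large absolute constant.
> 2. Set $T_0=\lceil T/2\rceil$ and $T_i=2^iS$ for $i\ge1$. Let $I\ge0$ be maximal with $\sum_{i=1}^IT_i\le\lfloor T/2\rfloor$.
> 3. For $i=0,\dots,I$, reset the momentum to zero and run $T_i$ iterations of (1)–(2) with $h=2^{-i}h_0$.
>
> **Return** the last iterate $\hat w$.

The following theorem is proved in Appendix C.

**Theorem 3.** *For every $b$ and every $T\ge1$, Algorithm 1 satisfies*

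$$\mathbb E[f(\hat w)-f^*]\le C\Delta\exp\left(-\frac{cT}{\kappa^{2/3}+\kappa\zeta^2}\right)+\frac{C\zeta^2\chi^2}{\mu T}.$$

The algorithm uses neither $\chi$ nor $\Delta$. For $b\le\kappa^{1/3}$, its bound has the same order as the minimax rate of Woodworth and Srebro (2021) for mini-batch methods with independent samples.

## 4 Conclusion

For regular schedules, SHB has linear-rate complexity $\tilde\Theta(\kappa^{2/3}+\kappa/b)$ on smooth, strongly-convex problems. Momentum therefore gives a polynomial advantage over constant step-size SGD beyond quadratics. Neither randomization nor adaptivity within this class closes the remaining gap to Nesterov's method.

The lower bound does not cover step-sizes polynomially larger than $1/L$, or step-sizes that jump by polynomial factors polynomially many times. It also does not exclude methods that overshoot by more than any power of $\kappa$ and recover by a prescribed final iteration. We leave these cases, and the logarithmic gap, open.

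---

# Supplementary Material

## Organization of the Appendix

- A. Proofs for upper bound SHB
- B. Proofs for lower bound SHB
- C. Proofs for multi-stage SHB

In Appendices A and B, we rescale and translate so that $L=1$, $\mu=1/\kappa$, $w^*=0$ and $f^*=0$. Constants in $O(\cdot)$ are absolute.

## A Proofs for upper bound SHB

Let $\rho$ be the uniform law on $[1,2]$, with mean $\bar s=3/2$. For $s\sim\rho$, write $s_\pm=(s\pm\bar s)/2$. Then $s_++s_-=s$, $\mathbb Es_-=0$ and $\mathbb Es_+=\bar s$. The step without damping or noise maps $(x,v)$ to $(x',v')$, where

$$u=v-hs_-g,\qquad x'=x+hsu,\qquad v'=u-hs_+g',\tag{3}$$

with $g=\nabla f(x)$ and $g'=\nabla f(x')$. Let $\mathcal M$ be the set of signed measures on $[0,\infty)$ whose total variation has finite moments of every order.

**Lemma 1.** *There are fixed measures $\pi,\varpi\in\mathcal M$, with $\pi$ of total mass one, such that for every $f$ with $1$-Lipschitz gradient and every $0<h\le1$, the function*

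$$\mathcal H(x,v)=\frac12\|v\|^2+\int f(x+htv)\,\pi(dt)+h^2\int\|\nabla f(x+htv)\|^2\,\varpi(dt)$$

*satisfies $|\mathbb E\mathcal H(x',v')-\mathcal H(x,v)|\le Ch^4A^2$, where $A=\|v\|+\|g\|$.*

*Proof.* Put $F(t)=f(x+htv)$, $G(t)=\nabla f(x+htv)$ and $N(t)=\|G(t)\|^2$. We have $\|G(t)\|\le(1+t)A$, $g=G(0)$ and $g'=G(s)+O(h^2A)$. By polarization,

$$\langle G(t),G(t')\rangle=\tfrac12\big(N(t)+N(t')\big)+O\big(h^2(t-t')^2A^2\big).\tag{4}$$

Let $\sigma=\frac54\delta_1-\frac74\delta_2+\frac12\rho$. Integration by parts gives

$$\int\varphi\,d\sigma=-\mathbb E[s_+\varphi'(s)]\qquad\text{for }\varphi\in C^1.\tag{5}$$

In particular, $\sigma$ has mass zero. By Lemma 2 below, there is $\pi\in\mathcal M$ with $\pi-\pi*\rho=\sigma$. Integrating $t$ and $t^2$ against this identity gives $\int d\pi=1$ and $\int t\,d\pi=\bar s/2$.

The kinetic energy changes by

$$-hs_-\langle v,g\rangle-hs_+\langle v,g'\rangle+\tfrac{h^2}2\|s_-g+s_+g'\|^2.$$

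The first term has mean zero. For the second, we apply (5) to $\varphi(s)=f(x')$, which satisfies

$$\varphi'(s)=h\langle v,g'\rangle-h^2(s-\bar s/2)\langle g,g'\rangle,\qquad \varphi(s)=F(s)-h^2ss_-\langle g,G(s)\rangle+O(h^4A^2).$$

For the potential term, smoothness gives

$$f(x'+htv')=F(s+t)-h^2\big\langle G(s+t),(s+t)s_-g+ts_+G(s)\big\rangle+O\big((1+t)^3h^4A^2\big).$$

Let $\mathcal H_0$ consist of the first two terms of $\mathcal H$. Add these expansions, replace $g'$ by $G(s)$ in the terms of order $h^2$, and apply (4) to each of them. We obtain

$$\mathbb E\mathcal H_0(x',v')-\mathcal H_0(x,v)=\int F\,d(\sigma+\pi*\rho-\pi)+h^2\int N\,d\sigma_2+O(h^4A^2),\tag{6}$$

where $\sigma_2\in\mathcal M$ does not depend on $f,x,v$ or $h$. The first integral vanishes by the choice of $\pi$.

To find the mass of $\sigma_2$, take $f$ linear. Then $\mathcal H_0=f(x)+\frac12\|v+h\bar sg/2\|^2$ up to a constant. The shifted velocity $v+h\bar sg/2$ equals $u+hsg/2$ before the step and $u-hsg/2$ after it. Since $f(x')-f(x)=hs\langle g,u\rangle$, the left side of (6) is zero. Dividing by $h^2$ and letting $h\to0$ shows that $\sigma_2$ has mass zero.

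Lemma 2 now gives $\varpi\in\mathcal M$ with $\varpi-\varpi*\rho=\sigma_2$. Since

$$\|\nabla f(x'+htv')\|^2=N(s+t)+O\big((1+t)^2h^2A^2\big),$$

the last term of $\mathcal H$ changes in expectation by $-h^2\int N\,d\sigma_2+O(h^4A^2)$. Adding this to (6) completes the proof. ∎

**Proof of Theorem 1.** Let $\gamma=\kappa^{-1/2}$ and $\beta=1-3\gamma h$. Define

$$X=\gamma\langle x,v\rangle+\tfrac{\gamma^2}2\|x\|^2,\qquad \mathcal E=\mathcal H+X,\qquad E=f(x)+\tfrac12\|v+\gamma x\|^2.$$

Smoothness and strong convexity give $\|g\|+\gamma\|x\|+\|v\|\le C\sqrt E$. Because $\pi$ has mass one,

$$|\mathcal E-E|\le ChE.\tag{7}$$

*The step (3).* We have the exact identity

$$\langle x',v'\rangle=\langle x,v\rangle-hs_-\langle x,g\rangle+hs\|u\|^2-hs_+\langle x',g'\rangle.$$

Strong convexity at $x'$ gives

$$\langle x',g'\rangle\ge f(x')+\tfrac{\gamma^2}2\|x'\|^2\ge f(x)+\tfrac{\gamma^2}2\|x\|^2-ChE.$$

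Using these two facts, $s_+>0$, $\mathbb Es_-=0$ and Lemma 1, we get

$$\mathbb E\mathcal E(x',v')\le\mathcal E+\tfrac32\gamma h\left(\|v\|^2+\gamma\langle x,v\rangle-f(x)-\tfrac{\gamma^2}2\|x\|^2\right)+C(\gamma h^2+h^4)E.\tag{8}$$

*Damping and noise.* Define

$$v_k=-\beta hm_{k-1}-h\frac{s_{k-1}+\bar s}2\nabla f(w_k).$$

Condition on the past, and set $(x,v)=(w_k,v_k)$, $s=s_k$ and $e=-ha_k(\hat g_k-g)$. Then $-hm_k=u+e$, so

$$\delta:=(w_{k+1},v_{k+1})-(x',v')=\big(hse,\ -3\gamma hu+\beta e+O(h^2\|e\|)\big).$$

We have $\mathbb E[e\mid s]=0$. Convexity and smoothness of the $f_i$ give $\mathbb E_i\|\nabla f_i(x)-\nabla f_i(0)\|^2\le2f(x)$. The variance formula for sampling without replacement then yields

$$\mathbb E\|e\|^2\le4h^2\zeta^2\big(4f(x)+2\chi^2\big).$$

The function $\mathcal H_0+X$ has a $C$-Lipschitz gradient. At $(x',v')$, this gradient has norm $O(\sqrt E)$, and its velocity component is $v+\gamma x+O(h\sqrt E)$. Under the perturbation $\delta$, the remaining term of $\mathcal E$ changes by at most

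$$Ch^2(\sqrt E+\|\delta\|)\|\delta\|\le C(h^4E+\|\delta\|^2).$$

Therefore,

$$\mathbb E\big[\mathcal E(w_{k+1},v_{k+1})-\mathcal E(x',v')\big]\le-3\gamma h\langle v+\gamma x,v\rangle+C(\gamma h^2+h^4)E+C\,\mathbb E\|e\|^2.\tag{9}$$

*Contraction.* The terms of order $\gamma h$ in (8) and (9) sum to $-\frac32\gamma h(E+\frac12\|v\|^2)$. Hence

$$\mathbb E\mathcal E(w_{k+1},v_{k+1})\le\mathcal E-\tfrac32\gamma hE+C(\gamma h^2+h^4+h^2\zeta^2)E+Ch^2\zeta^2\chi^2.$$

The condition $h\le h_0$ implies $h^3\le c_0^3\gamma$ and $h\zeta^2\le c_0\gamma$. For small $c_0$, (7) bounds the right side by $(1-\gamma h)\mathcal E+Ch^2\zeta^2\chi^2$. Unrolling this recursion, with $\mathcal E(w_0,v_0)\le C\Delta$ and $f\le2\mathcal E$, proves the theorem. ∎

### A.1 Helper Lemmas

**Lemma 2.** *If $\sigma\in\mathcal M$ has total mass zero, there is $\pi\in\mathcal M$ with $\pi-\pi*\rho=\sigma$.*

*Proof.* We use the following form of the renewal theorem (Stone, 1966). If $\rho$ has mean $\bar s$ and a bounded density with compact support in $(0,\infty)$, then

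$$U:=\sum_{j\ge0}\rho^{*j}=\bar s^{-1}\mathrm{Leb}_{[0,\infty)}+V,$$

where $V$ is a finite signed measure whose total variation has an exponentially decaying tail.

Put $\pi=\sigma*U$, so that $\pi-\pi*\rho=\sigma$. Clearly $\sigma*V\in\mathcal M$. The measure $\sigma*\mathrm{Leb}_{[0,\infty)}$ has density $\sigma([0,t])=-\sigma((t,\infty))$, so it also lies in $\mathcal M$. ∎

## B Proofs for lower bound SHB

Call an interval $W=\{k_0,\dots,k_0+\ell-1\}$ an *$\eta$-window* if

$$\eta\le\eta_k\le R\eta\quad(k\in W),\qquad \beta_{k_0+1}\cdots\beta_{k_0+\ell-1}\ge\tfrac12.$$

The next lemma, proved in Appendix B.1, says that random forces keep the iterates apart within a window, whatever the schedule does there.

**Lemma 3.** *Let $W$ be an $\eta$-window. Run the scalar iteration (1) on $W$ from zero position and momentum, with $\hat g_k=\lambda w_k+\xi_k$. Suppose that $\lambda$ and the $\xi_k$ are independent, $\lambda$ is uniform on $[1/4,1/2]$, and each $\xi_k$ is symmetric. Let $l<k$ belong to $W$. If $\mathbb P(|\xi_i|\ge\varrho)\ge1/3$ for $B$ indices $i\in W$ with $i\le l-2-\eta^{-1/2}$, then each of $|w_k-w_l|$ and $|w_l|$ is at least $\varrho\eta\sqrt B\,R^{-C}$ with probability at least $1/64$.*

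**Proof of Theorem 2.** Let $P=qR\log\kappa$. We may assume $T\ge1$, so $\kappa\ge P^{C_0}$. Set

$$J=\lceil(q+4)\log_2\kappa\rceil,\qquad D=\lceil320\log\kappa\rceil,\qquad r_j=2^j\sqrt{8\mu}/\kappa.$$

Both $J$ and $D$ are $O(P)$. We take $C_0$ large enough for the inequalities below. We first construct the function on a Hilbert space, and pass to finite dimension in Step 6.

**Step 1: A fast schedule contains a long window.** Fix an $R$-regular schedule, and let $z_k$ be its iterates on the scalar function $\mu z^2$ from $z_0=1$. Our function will contain an uncoupled copy of this coordinate. If $z_k\ge1/2$ for all $k\le T$, that copy gives the first alternative. We therefore assume that there is a first time $T'\le T$ with $z_{T'}<1/2$.

Let $S_k=\sum_{i=0}^k\beta_{i+1}\cdots\beta_k$, where empty products equal one. For $k<T'$, all gradients so far lie in $[\mu,2\mu]$. Hence

$$\mu\eta_kS_k\le z_k-z_{k+1}\le2R\mu\eta_kS_k,\tag{10}$$

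and $\sum_{k<T'}\eta_kS_k\ge\kappa/(4R)$. Steps with $\eta_k\le\kappa^{-2}$ contribute at most one to this sum. By regularity, there is an interval $\mathcal I\subset[0,T')$ with step-sizes in some $[\eta,R\eta]$ and

$$\eta\sum_{k\in\mathcal I}S_k\ge\frac{\kappa}{8R^3}.$$

Let $W=\{k_0,\dots,k_0+\ell-1\}$ be a longest $\eta$-window in $\mathcal I$. By maximality, $\beta_{i+1}\cdots\beta_{i+\ell}<1/2$ whenever $i,i+\ell\in\mathcal I$. Thus, for $k\in\mathcal I$,

$$S_k\le2\ell+T\,2^{-\lfloor(k-\min\mathcal I)/\ell\rfloor}.$$

Summing gives $\sum_{k\in\mathcal I}S_k\le4\ell T$. Since $\ell\le T$, we conclude that

$$\eta^2\ell\ge\frac{\kappa^2}{2^{10}R^6T^3}\ge P^{2C_0}.\tag{11}$$

As $\eta\le R$, both $\ell$ and $\eta\ell$ are at least $P^{C_0}$.

**Step 2: The slow coordinate serves as a clock.** Let $k_1=k_0+\lceil\ell/2\rceil$ and $\bar S=S_{k_0}+\ell$. For $k\in W$ with $k\ge k_1$, we have $\bar S/4\le S_k\le\bar S$. By (10),

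$$\nu\le z_k-z_{k+1}\le8R^2\nu,\qquad\text{where }\nu:=\eta\mu\bar S/4\ge1/\kappa.\tag{12}$$

Put $\varsigma_0=\nu\ell/(20J)\ge1/\kappa$. Call a pair $(\vartheta,\varsigma)$ a *correct guess* if

$$z_{k_1}-\varsigma_0\le\vartheta\le z_{k_1},\qquad\varsigma_0\le\varsigma\le2\varsigma_0.$$

For a correct guess and $1\le t\le J+1$, let $\tau_t$ be the first time that $z_k<\vartheta-t\varsigma$. All these thresholds are at least $z_{k_1}-\nu\ell/4$. By (12), each $\tau_t$ lies in $W$ after $k_1$, and

$$\tau_{t+1}-\tau_t\ge\frac{\ell}{160JR^2}-1\ge3JB,\qquad\text{where }B:=\left\lfloor\frac{\ell}{1000J^2R^2}\right\rfloor.\tag{13}$$

The correct guesses form a subset of $[0,1]^2$ of area at least $\kappa^{-2}$. From (11), we also have

$$\eta^2B\ge P^{C_0},\qquad B\ge2+\eta^{-1/2}.\tag{14}$$

**Step 3: The function.** Nothing in this step depends on the schedule.

Let $\mathcal Q$ consist of the open unit cubes of the $D+1$ grids

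$$\mathbb Z^D+\frac{i}{D+1}(1,\dots,1),\qquad 0\le i\le D.$$

Every point lies in some cube at distance at least $1/(2D+2)$ from its boundary, because each coordinate violates this condition for at most one grid. For $Q\in\mathcal Q$, choose a smooth product cutoff $\phi_Q:\mathbb R^D\to[0,1]$ that is supported in $Q$ and equals one at these interior points. Its first and second partial derivatives can be taken to be $O(D)$ and $O(D^2)$. Also fix a smooth $\psi:\mathbb R\to[0,1]$ that equals zero on $(-\infty,0]$ and one on $[1,\infty)$.

The variables are two scalars $z',z$ and blocks $X_u\in\mathbb R^D$. The blocks are indexed by $u=(j,t)$ with $1\le j\le t\le J$, in lexicographic order. We introduce the following independent random variables:

- a guess $\omega_0=(\vartheta,\varsigma)$, uniform on $[0,1]^2$;
- for each block $u$, a collection $\omega_u$ of curvatures $\lambda_{u,i}$, uniform on $[1/4,1/2]$, and phases $\theta_{u,Q,i}$, uniform on $[0,2\pi]$, for $i\le D$ and $Q\in\mathcal Q$.

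Each block $u=(j,t)$ has an *address* $Y_u\in\mathbb R^D$ and a *gate* $\Gamma_u\in[0,1]$:

$$\begin{array}{lll}j=1:&Y_u=(\kappa z,0,\dots,0),&\Gamma_u=\psi\big(\kappa(\vartheta-t\varsigma-z)\big)\,\psi(\kappa z-1),\\[3pt] j\ge2:&Y_u=X_{(j-1,t-1)}/r_{j-1},&\Gamma_u=\psi\big(2\|X_{(j-1,t)}\|^2/r_{j-1}^2-1\big).\end{array}$$

With $\epsilon=c/(J^2D^5)$, define

$$\Xi_u=\epsilon r_{j-1}^2\,\Gamma_u\sum_{Q\in\mathcal Q}\phi_Q(Y_u)\sum_{i=1}^D\sin\left(\frac{X_{u,i}}{r_{j-1}}+\theta_{u,Q,i}\right),$$

$$\Phi=\mu(z')^2+\mu z^2+\frac12\sum_{u,i}\lambda_{u,i}X_{u,i}^2+\sum_u\Xi_u.$$

In the variables $(\sqrt{8\mu}\,z',\sqrt{8\mu}\,z,X)$, the quadratic part has eigenvalues in $[1/4,1/2]$. Each $\Xi_u$ has Hessian norm $O(\epsilon D^5)$ in these variables, since $\kappa z=\sqrt{8\mu}\,z/r_0$ and at most $D+1$ cutoffs are nonzero at a point. For small $c$, the total Hessian has eigenvalues in $[1/8,5/8]$. Thus $\Phi$ is $1$-smooth and $\mu$-strongly convex in the original variables. All gates vanish near the origin, so the origin is its minimizer.

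Now let $\mathcal F_0=\sigma(\omega_0)$, and let $\mathcal F_u$ be generated by $\omega_0$ and all $\omega_v$ with $v\le u$. Define $\mathcal F_{<u}$ in the same way using $v<u$. On the Hilbert space

$$\mathbb R\oplus L^2(\mathcal F_0)\oplus\bigoplus_uL^2(\mathcal F_u;\mathbb R^D),$$

define the deterministic function

$$f(z',z,X)=\mathbb E\,\Phi\big(z',z(\omega),X(\omega);\omega\big).$$

It is $1$-smooth and $\mu$-strongly convex, with minimizer zero. Its gradient in $X_u$ is $\mathbb E[\partial_{X_u}\Phi\mid\mathcal F_u]$, and its gradient in $z$ is $\mathbb E[\partial_z\Phi\mid\mathcal F_0]$. We use the versions obtained by integrating out the later variables.

The starting point is $z'=z=1$ and $X=0$, so $\|w_0\|=\sqrt2$. We write $z(k)$, $X_u(k)$, $Y_u(k)$ and $\Gamma_u(k)$ for the values at iteration $k$.

**Step 4: The reactions cancel.** Fix a correct guess and consider times $k\le\tau_{J+1}$. For $u=(j,t)$, call $\Xi_u$ *fresh at time $k$* if either $k<\tau_t$, or

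$$\|Y_u(k)-Y_u(l)\|_\infty\ge1\qquad\text{for all }\tau_t\le l<k.$$

We prove the following statements by induction on $k$.

- **(a)** The clock is unperturbed: $z(k)=z_k$.
- **(b)** If $k<\tau_t$, then $\Gamma_{(j,t)}$ and its gradient vanish at time $k$, and $X_{(j,t)}(k+1)=0$.
- **(c)** If $\Xi_u$ is fresh at time $k$, then its derivatives with respect to $z$ and the earlier blocks have mean zero given $\mathcal F_{<u}$.

Assume (a) up to time $k$, and (b) before time $k$. If $k<\tau_t$, then $z_k\ge\vartheta-t\varsigma$, and all blocks with second index at least $t$ are zero. The gates of these blocks therefore vanish together with their gradients. The variable $X_{(j,t)}$ occurs only in $\Xi_{(j,t)}$, $\Xi_{(j+1,t)}$ and $\Xi_{(j+1,t+1)}$, apart from its own quadratic term. Its gradient is thus zero at time $k$, as at all earlier times. This proves (b).

By (b), it suffices to prove (c) for $k\ge\tau_t$. Condition on $\mathcal F_{<u}$, which fixes the entire trajectories of $Y_u$ and $\Gamma_u$. Let $Q$ be a cube containing $Y_u(k)$. By freshness, it contains no $Y_u(l)$ with $\tau_t\le l<k$. The phases $\theta_{u,Q,i}$ occur in $\Phi$ only through the $Q$-term of $\Xi_u$, and this term has had zero gradient at all earlier times. Induction on time shows that neither $X_u$ nor any later block depends on these phases up to time $k$. Consequently:

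$(\ast)$ *Given $\mathcal F_{<u}$, the angles $X_{u,i}(k)/r_{j-1}+\theta_{u,Q,i}$, for $Q\ni Y_u(k)$ and $i\le D$, are independent and uniform modulo $2\pi$. They are independent of the curvatures $\lambda_{u,i}$ and of the phases of all previously visited cubes.*

Each derivative in (c) is a linear combination of the sines of these angles, with $\mathcal F_{<u}$-measurable coefficients. This proves (c).

Finally, (12) shows that all terms $\Xi_{(1,t)}$ are fresh. By (c), they contribute nothing to the gradient in $z$. This gives (a) at time $k+1$.

**Step 5: The scale doubles at each level.** Call the block $u=(j,t)$ *good* if the origin and the points

$$X_u(k),\qquad\tau_t+3jB\le k\le\tau_{J+1},$$

are pairwise at $\ell_\infty$-distance at least $r_j$. By (13), goodness of $(j,t)$ has two consequences, whenever the indices below exist:

- $\Xi_{(j+1,t+1)}$ is fresh at all times;
- $\Gamma_{(j+1,t)}(k)=1$ for $k\ge\tau_t+3jB$.

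Fix $u=(j,t)$, condition on $\mathcal F_{<u}$, and suppose that all earlier blocks are good. Then $\Xi_u$ is always fresh, and its gate equals one for $k>\tau_t+3(j-1)B$. For $j=1$, both facts follow from (12).

The force that $\Xi_u$ exerts on coordinate $i$ of its own block is

$$\xi_{k,i}=\epsilon r_{j-1}\Gamma_u(k)\sum_Q\phi_Q(Y_u(k))\cos\left(\frac{X_{u,i}(k)}{r_{j-1}}+\theta_{u,Q,i}\right).$$

By $(\ast)$, these forces are symmetric, independent over $(k,i)$, and independent of the curvatures. When the gate equals one, some cosine has coefficient $\epsilon r_{j-1}$. That cosine has absolute value at least $1/2$ with probability $2/3$, and the remaining sum is symmetric and independent of it. Hence

$$\mathbb P\big(|\xi_{k,i}|\ge\epsilon r_{j-1}/2\big)\ge1/3.$$

Let $\tilde X$ solve (1) from zero with gradients $\lambda_{u,i}\tilde X_i(k)+\xi_{k,i}$. Its $D$ coordinates are independent. Apply Lemma 3 to each coordinate, using the $B$ times immediately after $\tau_t+3(j-1)B$. By (14), these times are early enough, and the resulting separation satisfies

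$$\tfrac12\epsilon r_{j-1}\eta\sqrt B\,R^{-C}\ge2r_{j-1}=r_j.$$

A union bound over pairs shows that $\tilde X$ has the separation required of a good block, except with probability $(T+1)^2(63/64)^D$.

On this event, we claim that $X_u=\tilde X$. Only two other terms can act on $X_u$.

1. The term $\Xi_{(j+1,t)}$ uses $X_u$ in its gate. Its address comes from the earlier good block $(j,t-1)$, so it is always fresh.
2. The term $\Xi_{(j+1,t+1)}$ uses $X_u$ as its address. If $X_u=\tilde X$ up to time $k$, then it is fresh at time $k$, by (13).

Both statements hold for every value of the variables after $\omega_u$. By (c) and the tower property, neither term contributes to the gradient in $X_u$ at time $k$. The claim follows by induction on $k$.

Summing the failure probabilities over the blocks, we find that, given a correct guess, all blocks are good with probability at least

$$1-J^2(T+1)^2(63/64)^D\ge1-\kappa^4\kappa^{-5}\ge\tfrac12.$$

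In that case, $\|X_{(J,J)}(\tau_{J+1})\|\ge r_J\ge2^J\kappa^{-2}$. A guess is correct with probability at least $\kappa^{-2}$, so the Hilbert norm satisfies

$$\|w_{\tau_{J+1}}\|^2\ge\tfrac12\kappa^{-6}4^J\ge32\kappa^{2q}.$$

We have shown that every $R$-regular schedule satisfies

$$\min_{k\le T}\|w_k\|\ge\frac{\|w_0\|}{2\sqrt2}\qquad\text{or}\qquad\max_{k\le T}\|w_k\|\ge4\kappa^q\|w_0\|.\tag{15}$$

**Step 6: Finite dimension.** The schedules of length $T$ that satisfy the first condition of Definition 1 form a compact set. The gradients generated by all these schedules therefore form a compact subset of the Hilbert space. Choose a finite-dimensional subspace $V$ that contains $w_0$ and is within $\varepsilon$ of every such gradient.

The restriction $f|_V$ is $1$-smooth and $\mu$-strongly convex, with minimizer zero. Its gradient is the orthogonal projection of $\nabla f$ onto $V$. By induction and Lipschitz continuity, its first $T$ iterates differ from those of $f$ by at most $C(T,R)\varepsilon$, uniformly over the schedules. For small $\varepsilon$, (15) implies the theorem. ∎

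**Proof of Corollary 1.** Take every $f_i$ equal to the function of Theorem 2. By the assumed guarantee and Markov's inequality, the second alternative has probability at most $T\kappa^{-q}\le1/2$. The first alternative then gives $\kappa^qe^{-T/K'}\ge1/18$, so

$$K'\ge T/\log(18\kappa^q).$$

The term $\kappa/b$ follows from a standard example. Let $\lceil n/\kappa\rceil$ components equal $w^2/2$, and let the others vanish. In $T_1=\lfloor\kappa/(4b)\rfloor$ iterations, no nonzero component is sampled with probability at least $1/2$. In that case the iterate does not move, so $K'\ge T_1/\log(2\kappa^q)$. Combining the two bounds with $K'\ge1$ proves the corollary. ∎

### B.1 Helper Lemmas

Consider the scalar iteration (1) with $\hat g_k=\lambda w_k+\xi_k$. Let $G_{k,i}(\lambda)$ be the coefficient of $\xi_i$ in $w_k$, with $G_{k,i}=0$ for $k\le i$. The next proof uses Kolmogorov's fractional-moment bound for resolvents, a tool familiar from localization theory (Aizenman and Molchanov, 1993). Since $R\ge2$, we absorb absolute constants into powers of $R$.

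**Lemma 4.** *Let $i\le l<k$ lie in an $\eta$-window, with $k-i\ge2+\eta^{-1/2}$. If $\lambda$ is uniform on $[1/4,1/2]$, then*

$$\mathbb P\big(|G_{k,i}(\lambda)-G_{l,i}(\lambda)|\ge\eta R^{-C}\big)\ge\tfrac12.$$

*Proof.* Relabel time so that $i=0$ and $k=N+1$. Put $h=\sqrt\eta$ and $\Pi_j=\beta_1\cdots\beta_j\in[1/2,1]$. Let $x_j=-G_{j,0}/(a_0h)$, and let $p_j$ be the coefficient of $\xi_0$ in $m_j/(a_0\Pi_j)$. Then $x_0=0$, $p_0=1$, and

$$x_{j+1}=x_j+d_jp_j,\qquad p_j=p_{j-1}-\lambda M_jx_j.\tag{16}$$

Here $d_j=\eta_j\Pi_j/h$ and $M_j=a_jh/\Pi_j$ both lie in $[h/2,2Rh]$. It suffices to show that $|x_{N+1}-x_l|\ge hR^{-C}$ with probability at least $1/2$.

*A resolvent bound.* Let $\mathsf M=\operatorname{diag}(M_1,\dots,M_N)$. Define a positive definite matrix $\mathsf K$ by

$$y^\top\mathsf Ky=\sum_{j=0}^{N-1}\frac{(y_{j+1}-y_j)^2}{d_j},\qquad y_0=0.$$

Equation (16) gives $(\mathsf K-\lambda\mathsf M)x=p_Ne_N$. Since $x_1\neq0$, all zeros of the polynomial $p_N$ are real and positive. Moreover,

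$$x_j/p_N=e_j^\top\mathsf R(\lambda)e_N,\qquad\text{where }\mathsf R(\lambda)=(\mathsf K-\lambda\mathsf M)^{-1}.$$

Writing $y_j^2=\sum_{t<j}(y_{t+1}-y_t)(y_{t+1}+y_t)$ and applying Cauchy–Schwarz, we get

$$y_j^2\le4\sqrt R\,(y^\top\mathsf Ky)^{1/2}(y^\top\mathsf My)^{1/2}\le4\sqrt R\;y^\top(\mathsf K+\mathsf M/2)y.$$

Hence every entry of the positive definite matrix $\mathsf R(-1/2)$ has absolute value at most $4\sqrt R$.

Let $\mathfrak m$ be harmonic measure from the point $-1/2$ in the slit disc $\Omega=\{|\lambda|<1\}\setminus[0,1)$. For real $y\ne0$, the function $\Psi=y^\top\mathsf R(\lambda)y$ has the form $\sum_jc_j/(\lambda_j-\lambda)$ with $c_j\ge0$ and $\lambda_j>0$. It therefore avoids $(-\infty,0]$ on $\Omega$. The harmonic function $\operatorname{Re}\Psi^{1/4}$ is at least $|\Psi|^{1/4}/\sqrt2$, so Fatou's lemma gives

$$\int|\Psi|^{1/4}\,d\mathfrak m\le\sqrt2\,\Psi(-1/2)^{1/4}.$$

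Taking $y=e_j\pm e_N$ and polarizing yields

$$\int|x_j/p_N|^{1/4}\,d\mathfrak m\le R^C\qquad(0\le j\le N).\tag{17}$$

*The momentum is rarely small.* Let $j_0=\lceil R^{-C_2}/h\rceil$ for a large absolute constant $C_2$. The assumption on $k-i$ gives $j_0\le N$. For $|\lambda|\le1$, any product of at most $j_0-1$ one-step matrices of (16), or of their inverses, is within $1/4$ of the identity.

In particular, $\operatorname{Re}p_j\ge3/4$ for $j<j_0$. Thus $|x_{j_0}|\ge3j_0h/8\ge R^{-C}$, and (17) implies

$$\int|p_N|^{-1/4}\,d\mathfrak m\le R^C.\tag{18}$$

*The displacement is rarely small relative to the momentum.* Set

$$\tau=h\min\{N+1-l,j_0\}\ge h,\qquad F=\frac{x_{N+1}-x_l}{\tau p_N}=\frac1\tau\sum_{j=l}^Nd_j\frac{p_j}{p_N}.$$

If $N+1-l\le j_0$, running (16) backwards gives $|p_j|\le2(|p_N|+|x_N|)$ for $l\le j\le N$. Otherwise $\tau\ge R^{-C_2}$, and we use $x_{N+1}=x_N+d_Np_N$. In both cases,

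$$|F|\le R^C\big(1+|x_N/p_N|+|x_l/p_N|\big).$$

By (17) and Jensen's inequality, $\int\log^+|F|\,d\mathfrak m\le C\log R$.

At $\lambda=-1/2$, all $p_j$ are positive and $0\le x_t\le4\sqrt R\,p_N$ for $t\le N$. For $N-j_0<j\le N$, it follows that

$$p_N-p_j=\frac12\sum_{t=j+1}^NM_tx_t\le4R^{3/2}h(j_0-1)p_N\le p_N/2.$$

Thus $F(-1/2)\ge1/4$. The rational function $F$ has no pole in $\Omega$. The sub-mean inequality, applied to its linear factors, gives

$$\int\log|F|\,d\mathfrak m\ge\log F(-1/2)\ge-\log4.$$

Consequently, $\int\log^-|F|\,d\mathfrak m\le C\log R$. Together with (18), this gives

$$\int\log^-\frac{|x_{N+1}-x_l|}{h}\,d\mathfrak m\le C\log R.$$

On $[1/4,1/2]$, the measure $\mathfrak m$ has a density bounded below by an absolute constant. The same bound therefore holds for uniform $\lambda$, and Markov's inequality completes the proof. ∎

**Proof of Lemma 3.** Write $w_k-w_l=\sum_iD_i(\lambda)\xi_i$, where $D_i=G_{k,i}-G_{l,i}$. By Lemma 4 and independence, each of the $B$ specified indices satisfies

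$$|D_i\xi_i|\ge\varrho\eta R^{-C}$$

with probability at least $1/6$. The fraction of these indices that satisfy it lies in $[0,1]$ and has mean at least $1/6$. Hence at least $B/12$ of them do so with probability at least $1/12$.

Given $\lambda$ and all $|\xi_i|$, the sum is a Rademacher sum, whose fourth moment is at most three times its squared variance. By the Paley–Zygmund inequality, its absolute value is at least half its standard deviation with probability at least $3/16$. Multiplying the two probabilities gives $1/64$.

For $w_l$, use the same argument with $D_i=G_{l,i}-G_{i,i}$. ∎

## C Proofs for multi-stage SHB

**Proof of Theorem 3.** Let $\Delta_i$ be the expected sub-optimality after stage $i$, and put

$$U=C\Delta e^{-c_0T/(2K)},\qquad V=\frac{C\zeta^2\chi^2}{\mu K}.$$

Theorem 1 gives $\Delta_0\le U+V$. In every later stage, $hT_i/\sqrt\kappa\ge c_0C_1$. For large $C_1$, applying Theorem 1 conditionally on the previous stages gives

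$$\Delta_i\le\tfrac14\Delta_{i-1}+2^{-i}V.$$

By induction, $\Delta_i\le4^{-i}U+2^{1-i}V$.

Maximality of $I$ means that $(2^{I+2}-2)S>\lfloor T/2\rfloor$. Therefore $2^{-I}\le8S/T\le CK/T$, and

$$\Delta_I\le C\Delta e^{-c_0T/(2K)}+\frac{C\zeta^2\chi^2}{\mu T}.\qquad∎$$
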